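# Decay law and unitarity limit of spin self-rephasing in a trapped gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exchange collisions can keep the spins of a trapped gas in phase for tens of seconds. We determine how this coherence is finally lost and how long it can be made to last. We use the spin Boltzmann equation with the exact three-dimensional exchange kernel and the full s-wave collision integral. For weak inhomogeneity $\Delta_0$, we prove that the Ramsey contrast obeys a closed equation with no adjustable parameter. In the self-rephasing regime its solution is $\sqrt{1-t/T_*}$, where $T_*$ is independent of the scattering length and at least 2.9 times shorter than the usual infinite-range model predicts. For every scattering length, the optical theorem limits the $1/e$ time to $0.07\,\bar n\lambda^3k_BT/(\hbar\Delta_0^2)$, where $\bar n\lambda^3$ is the mean phase-space density. A limit of the same order holds under arbitrary time-dependent Feshbach tuning.

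---

The resolution of a Ramsey measurement grows with the time during which the spins stay in phase. In a trap, this time is normally set by the spread of the transition frequency over the cloud. Deutsch *et al.* [1] discovered that the identical spin rotation effect [2] counteracts this spread, and inferred a decay time of $58\pm12$ s where about 3 s was expected. This self-rephasing has since been seen in optical traps [3–5]. The experiments were analysed numerically with the model of [1], in which all pairs of atoms exchange spin at one rate $\omega_{ex}$ and lateral collisions act through one relaxation rate $\gamma_c$. The fits require rescaling $\omega_{ex}$, by 0.6 in [1,3] and by about 0.3 in [4]. Energy-dependent couplings have been kept in numerical studies without lateral collisions [6,7]. To our knowledge, no earlier work derives the coherence time from the actual collision integral, or says how far it can be raised by the Feshbach tuning suggested in [1].

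Here we answer both questions within kinetic theory. We derive the decay law of the contrast, find its limit in the self-rephasing regime, and prove a ceiling that no choice of scattering length can pass. The closest analytic results concern spin diffusion. The nonlinear form of our law is that of the Leggett–Rice effect [8]. Damping of order $\gamma_c/\omega_{ex}^2$ is known for linear spin waves from a truncated moment expansion [9], and the slow decay in a trap has been treated perturbatively in the hydrodynamic regime [10]. Unitarity is also known to limit spin diffusivities [11]. The results below concern the nonlinear dynamics in the Knudsen regime and involve no truncation.

A heuristic model with two classes of atoms [1,12] shows what to expect. Let the classes have spins $\bar{\mathbf S}\pm\mathbf w$ and detunings $\pm\sigma$. With exchange rate $\alpha$ and relaxation rate $\beta$,

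$$\dot{\bar{\mathbf S}}=\sigma\,\mathbf e_z\times\mathbf w,\qquad \dot{\mathbf w}=\sigma\,\mathbf e_z\times\bar{\mathbf S}+\alpha\,\bar{\mathbf S}\times\mathbf w-\beta\mathbf w .$$

If $\mathbf w$ follows $\bar{\mathbf S}$ adiabatically, the contrast $C=|\bar{\mathbf S}|$ obeys

$$\dot C=-\frac{\sigma^2\beta}{\beta^2+\alpha^2C^2}\,C. \tag{1}$$

For $\alpha\gg\beta$, it is $C^2$ that decreases linearly in time. Moreover, $\alpha$ and $\beta$ are proportional to the real and imaginary parts of one forward scattering amplitude $f$. The initial decay rate is therefore proportional to $\mathrm{Im}f/|f|^2$, which the optical theorem equates to the relative wave number $k$. The scattering length has dropped out.

We now set up the full problem. A nondegenerate gas of mean density $\bar n=\int n^2/\int n$ is held in a harmonic trap with incommensurate frequencies. As in [1], collisions are described by one scattering length $a$, the motional distribution stays thermal, losses are ignored, and the spin is averaged over the fast orbital motion. We use thermal units of position and velocity, with $v_T=\sqrt{k_BT/m}$. An orbit is labelled by $\mathbf E=(E_x,E_y,E_z)$, where $E_i=(r_i^2+v_i^2)/2$. We do not assume that the spin depends only on $E=E_x+E_y+E_z$.

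Thermal averages are $\langle\phi\rangle=\int d^3E\,e^{-E}\phi$. Let $\delta(\mathbf E)$ be the orbit average of the frequency shift, with its mean removed. It may be any nonzero, polynomially bounded function. The parabolic shift of [1] is $\delta=\Delta_0(E-3)$.

To describe a collision, draw a position $\mathbf r$ with probability proportional to $n^2$, and two velocities $\mathbf v_1,\mathbf v_2$ from the Maxwellian $M$. Isotropic elastic scattering turns them into $\mathbf v_3,\mathbf v_4$. We write $\langle\!\langle\cdot\rangle\!\rangle$ for this average, $g=|\mathbf v_1-\mathbf v_2|$, and $\phi_j$ for the value of $\phi$ on the orbit through $(\mathbf r,\mathbf v_j)$. We also set

$$\phi_{ij}=\phi_i-\phi_j,\qquad \square\phi=\phi_{13}+\phi_{24}.$$

The one-atom marginal is $\langle\!\langle\phi_1\rangle\!\rangle=\langle h\phi\rangle$, where $h=\prod_i\sqrt2\,e^{-E_i/2}I_0(E_i/2)$ is the orbit average of $n/\bar n$.

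The s-wave amplitude is $f=-a/(1+ika)$, with $k=mv_Tg/2\hbar$. The real and imaginary parts of $4\pi\hbar\bar nf/m$ give the two rates

$$\alpha=\pm\frac{\Omega b}{1+b^2g^2},\qquad \beta=\frac{\Omega b^2g}{1+b^2g^2},\qquad \alpha^2+\beta^2=\beta\,\frac{\Omega}{g}. \tag{2}$$

The last identity is the optical theorem. Here

$$b=\frac{mv_T|a|}{2\hbar},\qquad \Omega=\frac{8\pi\hbar^2\bar n}{m^2v_T}=\sqrt{\frac8\pi}\;\bar n\lambda^3\,\frac{k_BT}{\hbar},$$

and $\lambda=\sqrt{2\pi}\,\hbar/mv_T$. The rates of [1] are $\omega_{ex}=\Omega b$ and $\gamma_c=16\,\Omega b^2/(3\sqrt\pi)$. The sign of $\alpha$ depends on the statistics and on the sign of $a$. The reflection $S_z\to-S_z$ reverses it without changing the contrast.

With these assumptions, the spin Boltzmann equation [2,9] reads

$$\partial_t\mathbf S=\delta\,\mathbf e_z\times\mathbf S+h\,\big\langle\!\big\langle\,\alpha\,\mathbf S_2\times\mathbf S_1-\beta\,\mathbf S_{12}-2\eta\beta\,\square\mathbf S\;\big|\;\mathbf E_1=\mathbf E\,\big\rangle\!\big\rangle, \tag{3}$$

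where $\eta=1$ for bosons and $\eta=0$ for fermions. Initially $\mathbf S=\mathbf e_x$. The contrast is $C=|\bar{\mathbf S}|$ with $\bar{\mathbf S}=\langle\mathbf S\rangle$, and $\bar S_z=0$ at all times.

Three symmetric bilinear forms govern the dynamics:

$$
\begin{aligned}
X(\phi,\psi)&=\tfrac12\langle\!\langle\alpha\,\phi_{12}\psi_{12}\rangle\!\rangle,\\
D(\phi,\psi)&=\tfrac12\langle\!\langle\beta\,(\phi_{12}\psi_{12}+\eta\,\square\phi\,\square\psi)\rangle\!\rangle,\\
R(\phi,\psi)&=\tfrac12\langle\!\langle(\Omega/g)\,(\phi_{12}\psi_{12}+\eta\,\square\phi\,\square\psi)\rangle\!\rangle.
\end{aligned}
$$

They describe exchange, dissipation, and dissipation at $|a|=\infty$. We abbreviate $D(\phi)=D(\phi^*,\phi)$, summed over components for vectors, and likewise for the other forms. Let $\mathcal H$ be the space of functions with $\langle\phi\rangle=0$ and $R(\phi)<\infty$.

Our first result closes the equation for the contrast.

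**Theorem 1.** *Fix $0<|a|\le\infty$. For each $c\in[0,1]$ there is a unique $\psi\in\mathcal H$ such that*

$$D(\phi,\psi)-ic\,X(\phi,\psi)=\langle\phi\delta\rangle\quad\text{for all }\phi\in\mathcal H. \tag{4}$$

*Set $\Gamma(c)=D(\psi)$, and let $c(t)$ solve*

$$\dot c=-\Gamma(c)\,c,\qquad c(0)=1. \tag{5}$$

*If $\delta$ is replaced by $\varepsilon\delta$ in (3), then $C(\tau/\varepsilon^2)\to c(\tau)$ as $\varepsilon\to0$, uniformly on bounded intervals of $\tau$. Moreover,*

$$1-2\Gamma(1)\,t\;\le\;c(t)^2\;\le\;e^{-2\Gamma(1)t}. \tag{6}$$

The $1/e$ time of $c$ thus lies between $0.43/\Gamma(1)$ and $1/\Gamma(1)$.

The second result concerns the self-rephasing regime $\gamma_c\ll\omega_{ex}$, that is, $b\ll1$. Let $X_0$ and $D_0$ be the forms obtained from $X$ and $D$ by replacing $\alpha$ with $1$ and $\beta$ with $g$.

**Theorem 2.** *There is a function $u$, with $u-\delta/h$ bounded, such that $X_0(\phi,u)=\langle\phi\delta\rangle$ for all $\phi\in\mathcal H$. As $a\to0$ at fixed $\Omega$ and $\delta$, uniformly in $t$,*

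$$c(t)\to\sqrt{\max(0,\,1-t/T_*)},\qquad T_*=\frac{\Omega}{2D_0(u)}. \tag{7}$$

*The time $T_*$ is finite, positive and independent of $a$. For the parabolic shift and either statistics,*

$$T_*\le\frac{\Omega}{30\sqrt\pi\,\Delta_0^2}. \tag{8}$$

The third result is the ceiling. Its last two parts require no limit.

**Theorem 3.** *(i) For every $a\neq0$ and every $c\in[0,1]$,*

$$\Gamma(c)\ge\Gamma_\infty\equiv\sup_{\phi\in\mathcal H}\frac{|\langle\phi\delta\rangle|^2}{R(\phi)}, \tag{9}$$

*with equality at $|a|=\infty$. For the parabolic shift, $\Gamma_\infty\ge13\sqrt\pi\,\Delta_0^2/\Omega$, so the $1/e$ time of $c$ is below $0.07\,\bar n\lambda^3k_BT/(\hbar\Delta_0^2)$.*

*(ii) Let $a(t)$ be any measurable function. Let $\phi$ be real, with $|\phi|\le1$ and $\langle\phi\rangle=0$, and set $B=\langle\phi\delta\rangle$ and $\sigma^2=\langle\delta^2\rangle$. If $C^2\ge1-\ell^2$ throughout $[0,t]$, with $0<3\sigma\ell<B$, then*

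$$t\le\frac{\ell^2\big(\sqrt{R(\phi)}+3\ell\sqrt\Omega\,\big)^2}{2(B-3\sigma\ell)^2}+\frac{2\ell}{B-3\sigma\ell}. \tag{10}$$

*(iii) For the parabolic shift with $\Delta_0>0$ and any measurable $a(t)$, there is an absolute constant $A_0$ such that*

$$\frac1t\int_0^tC^2\,dt'\le A_0\left[\Big(\frac{\Omega}{\Delta_0^2\,t}\Big)^{1/3}+\frac1{\Delta_0t}\right]. \tag{11}$$

For a fixed shape of $\delta$ and $\sigma/\Omega\ll\ell\ll1$, optimizing (10) over $\phi$ gives $t\le(1+o(1))\,\ell^2/(2\Gamma_\infty)$. Time-dependent tuning therefore cannot improve on the initial decay rate (9). Inequality (11) covers all contrast levels and includes revivals.

We now prove these statements. Write $\mathbf w=\mathbf S-\bar{\mathbf S}$ and $\|w\|_p^2=\langle(1+E)^p|w|^2\rangle$. The symbol $\lesssim$ hides constants that do not depend on $t$, $\varepsilon$ or the functions being estimated.

By (2), $|\alpha|$ and $\beta$ are at most $\Omega/g$. Also,

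$$\int d\mathbf v_2\,M(\mathbf v_2)/g\le\min\big(\sqrt{2/\pi},\,1/|\mathbf v_1|\big).$$

Once the rotation by $\delta$ is removed, the right side of (3) is therefore locally Lipschitz in the supremum norm. Its quadratic term is orthogonal to $\mathbf S$ and the rest is linear, so (3) has a unique global solution, bounded on bounded time intervals.

We symmetrize over the colliding atoms and use $\mathbf S_2\times\mathbf S_1=\bar{\mathbf S}\times\mathbf w_{12}+\mathbf w_1\times\mathbf w_{12}$. For bounded $\phi$ this gives

$$\frac d{dt}\langle\phi\,\mathbf S\rangle=\mathbf e_z\times\langle\phi\,\delta\,\mathbf S\rangle+\mathbf J,\qquad \mathbf J=-D(\phi,\mathbf w)+\bar{\mathbf S}\times X(\phi,\mathbf w)+\mathbf N, \tag{12}$$

with $\mathbf N=\frac12\langle\!\langle\alpha\,\phi_{12}\,\mathbf w_1\times\mathbf w_{12}\rangle\!\rangle$. Taking the scalar product of (3) with $\mathbf S$ gives the balance

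$$C^2+\|\mathbf w\|_0^2+2\int_0^tD(\mathbf w)\,dt'=1. \tag{13}$$

The vectors $\mathbf w_{12}$ and $\bar{\mathbf S}\times\mathbf w_{12}$ are orthogonal, and $C\le1$. Hence (2) implies

$$|\beta\mathbf w_{12}-\alpha\,\bar{\mathbf S}\times\mathbf w_{12}|^2\le\beta\,(\Omega/g)\,|\mathbf w_{12}|^2 .$$

For $|\phi|\le1$, the Cauchy–Schwarz inequality now gives

$$|\mathbf J-\mathbf N|^2\le R(\phi)\,D(\mathbf w),\qquad |\mathbf N|^2\le2\Omega\,\langle h|\mathbf w|^2\rangle\,D(\mathbf w). \tag{14}$$

These bounds hold for every $a$.

The exchange field and the collision rate both vanish for hot atoms, so we cannot rely on a spectral gap. The following weighted estimates replace it.

**Lemma.** *For $p\ge0$ and $\langle w\rangle=0$,*

$$\|w\|_{-3/2-p}^2\lesssim\langle\!\langle(1+g^2)^{-p}|w_{12}|^2\rangle\!\rangle. \tag{15}$$

*For fixed $0<|a|\le\infty$,*

$$R(w)\lesssim\langle\!\langle\beta|w_{12}|^2\rangle\!\rangle. \tag{16}$$

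*Proof.* The joint density of $\mathbf E_1,\mathbf E_2$ is $e^{-E-E'}K(\mathbf E,\mathbf E')$. The exact exchange kernel is $K=\prod_iK_1(E_i,E_i')$, where

$$K_1(y,y')=\frac2{\pi^{3/2}}\int_{x^2<2\min(y,y')}\frac{dx}{\sqrt{(2y-x^2)(2y'-x^2)}}\ge\sqrt{\frac2{\pi\max(y,y')}}.$$

The function $h$ lies between two constant multiples of $\prod_i(1+E_i)^{-1/2}$. Therefore

$$K(\mathbf E,\mathbf E')\gtrsim h(\mathbf E)h(\mathbf E'),\qquad(1+E)^{-3/2}\lesssim h\lesssim(1+E)^{-1/2}. \tag{17}$$

Put $\rho=(1+E)^{-3/2-p}$ and $w_*=\langle\rho w\rangle/\langle\rho\rangle$. Since $1+g^2\le4(1+E)(1+E')$, the right side of (15) is at least a constant times $\langle\rho|w-w_*|^2\rangle$. Since $\langle w\rangle=0$, we also have $|w_*|^2\le\langle\rho^{-1}\rangle\langle\rho|w-w_*|^2\rangle$. This proves (15).

For (16), fix $\mathbf r$ and define

$$G(\mathbf v)=\int d\mathbf v'M(\mathbf v')\,\beta(|\mathbf v-\mathbf v'|)\,|w(\mathbf v)-w(\mathbf v')|^2 .$$

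Given any $\mathbf v_i,\mathbf v_j$, consider the velocities with $|\mathbf v'|\le2$ that lie at distance at least 1 from both. Their Maxwellian probability is bounded below. On this set $\beta(|\mathbf v_i-\mathbf v'|)\gtrsim(1+|\mathbf v_i|)^{-1}$, and likewise for $j$. Averaging the triangle inequality over the set gives

$$|w_{ij}|^2\lesssim(1+|\mathbf v_i|)\,G(\mathbf v_i)+(1+|\mathbf v_j|)\,G(\mathbf v_j).$$

Apply this to $w_{12}$, $w_{13}$ and $w_{24}$. Under the weight $1/g$, all four velocities have the same marginal, which is $\lesssim M(\mathbf v)/(1+|\mathbf v|)$. Thus $R(w)\lesssim\langle\!\langle G(\mathbf v_1)\rangle\!\rangle$, which is (16). ∎

It follows that $D$ and $R$ are equivalent on $\mathcal H$, and that $\|w\|_{-2}^2\lesssim D(w)$. So $\mathcal H$ is a Hilbert space with scalar product $D$, on which $X$ and $\phi\mapsto\langle\phi\delta\rangle$ are continuous. Bounded functions are dense in it, by truncation, dominated convergence and (16).

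*Proof of Theorem 1.* Write $X(\phi,\psi)=D(\phi,A\psi)$ and $\langle\phi\delta\rangle=D(\phi,\psi_0)$, where $A$ is bounded and self-adjoint and $\psi_0$ is real. Then $\psi=(1-icA)^{-1}\psi_0$ is the unique solution of (4). If $\nu$ is the spectral measure of $A$ in the state $\psi_0$,

$$\Gamma(c)=\mathrm{Re}\,\langle\delta\psi\rangle=\int\frac{d\nu(\mu)}{1+c^2\mu^2}.$$

Hence $\Gamma$ is smooth and $c^2\Gamma(c)\le\Gamma(1)\le\Gamma(c)$. Inserting these inequalities in (5) gives (6).

For the limit we use the compactness method familiar from hydrodynamic limits [13]. Put $\tau=\varepsilon^2t$ and $\mathbf W=\mathbf w/\varepsilon$. By (13) and (12),

$$\int_0^\infty D(\mathbf W)\,d\tau\le\tfrac12,\qquad\frac{d\bar{\mathbf S}}{d\tau}=\mathbf e_z\times\langle\delta\,\mathbf W\rangle. \tag{18}$$

So $d\bar{\mathbf S}/d\tau$ is bounded in $L^2(d\tau)$. Along a subsequence, $\bar{\mathbf S}$ converges locally uniformly and $\mathbf W$ converges weakly in $L^2(d\tau;\mathcal H)$. The limits still satisfy (18).

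For bounded real $\phi\in\mathcal H$, dividing (12) by $\varepsilon$ gives

$$\varepsilon^2\frac{d\langle\phi\mathbf W\rangle}{d\tau}=\langle\phi\delta\rangle\,\mathbf e_z\times\bar{\mathbf S}+\varepsilon\,\mathbf e_z\times\langle\phi\delta\mathbf W\rangle-D(\phi,\mathbf W)+\bar{\mathbf S}\times X(\phi,\mathbf W)+\frac{\mathbf N}\varepsilon .$$

The left side and the second term on the right tend to zero as distributions. By (17), Hölder's inequality and $\|\mathbf w\|_0\le1$,

$$\langle h|\mathbf w|^2\rangle\lesssim\|\mathbf w\|_{-2}^{1/2}\,\|\mathbf w\|_0^{3/2}\lesssim D(\mathbf w)^{1/4}.$$

With (14) this gives $|\mathbf N|/\varepsilon\lesssim\varepsilon^{1/4}D(\mathbf W)^{5/8}$, which tends to zero in $L^1$ on bounded intervals. By density, for almost every $\tau$ the limits obey

$$D(\phi,\mathbf W)-\bar{\mathbf S}\times X(\phi,\mathbf W)=\langle\phi\delta\rangle\,\mathbf e_z\times\bar{\mathbf S}\quad\text{for all }\phi\in\mathcal H .$$

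At such a time write $\bar{\mathbf S}=c\,\mathbf e_1$ and $\mathbf e_2=\mathbf e_z\times\mathbf e_1$. The $\mathbf e_1$ component gives $W_1=0$. The other two components combine into (4), with right side multiplied by $c$, so $W_2+iW_z=c\psi$. Equation (18) becomes $d\bar{\mathbf S}/d\tau=-\Gamma(|\bar{\mathbf S}|)\,\bar{\mathbf S}$. This equation has a unique solution, so the whole family converges. ∎

*Proof of Theorem 2.* Let $Pu(\mathbf E)=\langle\!\langle u_2\,|\,\mathbf E_1=\mathbf E\rangle\!\rangle$. The equation for $u$ is $u-Pu=\delta/h$. The Markov kernel $P$ leaves the law $he^{-E}d^3E$ invariant, and by (17) it dominates a fixed multiple of that law. Doeblin's theorem [14] then states that $P^kF\to0$ uniformly and geometrically for every bounded $F$ with $\langle hF\rangle=0$.

The function $\delta/h$ has zero invariant mean and is polynomially bounded. Its image under $P$ is bounded. Indeed, atom 2 has energy $U+v_2^2/2$ with $U=r^2/2$. Given $\mathbf E_1$, each moment of $U$ is at most a constant times the ratio of the orbit averages of $e^{-U/2}$ and $e^{-U}$. Both averages are comparable to $\prod_i(1+E_i)^{-1/2}$. Therefore

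$$u=\frac\delta h+\sum_{k\ge1}P^k\Big(\frac\delta h\Big)+\text{const}$$

has the stated properties. It is polynomially bounded and not constant, so $0<D_0(u)<\infty$. We fix the constant by $\langle u\rangle=0$.

Take $\alpha>0$ and $b\le1$. Write $X=\Omega bX_b$ and $D=\Omega b^2D_b$, so that $X_b$ and $D_b$ are $X_0$ and $D_0$ with the extra weight $(1+b^2g^2)^{-1}$. For $c>0$, substitute $\psi=i(u+\xi)/(c\,\Omega b)$ in (4):

$$X_b(\phi,\xi)+i\frac bcD_b(\phi,\xi)=(X_0-X_b)(\phi,u)-i\frac bcD_b(\phi,u).$$

Since $u$ is polynomially bounded, the right side is $\lesssim(b/c)\|\phi\|_{-5/2}$. By (15) with $p=1$, this is $\lesssim(b/c)X_b(\phi)^{1/2}$. The constants do not depend on $b$ or $c$.

Now take $\phi=\xi^*$. The real part gives $X_b(\xi)\lesssim(b/c)^2$, and the imaginary part then gives $D_b(\xi)\lesssim b/c$. Consequently

$$c^2\,\Gamma(c)=D_b(u+\xi)/\Omega\;\to\;D_0(u)/\Omega,$$

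uniformly for $c\ge c_0>0$. Since $c(t)$ decreases and $c_0$ is arbitrary, (5) gives (7).

To obtain (8), apply the Cauchy–Schwarz inequality to $\langle\phi\delta\rangle=X_0(\phi,u)$:

$$\langle\phi\delta\rangle^2\le\tfrac12\langle\!\langle\phi_{12}^2/g\rangle\!\rangle\,D_0(u).$$

Choose $\phi=E+\kappa(E^2-6E)$, up to a constant. The moments $\langle E^j\rangle=(j+2)!/2$ give $\langle\phi\delta\rangle=(3+6\kappa)\Delta_0$. With $\mathbf V=(\mathbf v_1+\mathbf v_2)/2$ and $\mathbf g=\mathbf v_1-\mathbf v_2$,

$$\phi_{12}=(\mathbf V\cdot\mathbf g)\,[1+\kappa(Z-6)],\qquad Z=r^2+V^2+g^2/4 .$$

The three terms of $Z$ are independent Gamma variables of shape $3/2$ and unit scale. The weight $(\mathbf V\cdot\mathbf g)^2/2g$ has mean $1/\sqrt\pi$ and changes the shapes to $3/2$, $5/2$ and $2$. Under this weight $Z$ has mean 6 and variance 6, so

$$\tfrac12\langle\!\langle\phi_{12}^2/g\rangle\!\rangle=(1+6\kappa^2)/\sqrt\pi. \tag{19}$$

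Taking $\kappa=1/3$ gives $D_0(u)\ge15\sqrt\pi\,\Delta_0^2$, which is (8). ∎

*Proof of Theorem 3.* (i) By (2), $|\beta-ic\alpha|^2\le\beta\,\Omega/g$. The Cauchy–Schwarz inequality applied to (4) then gives $|\langle\phi\delta\rangle|^2\le R(\phi)D(\psi)$, which is (9). At $|a|=\infty$ we have $X=0$ and $D=R$, and $\phi=\psi$ gives equality.

For the trial function used above, $\square\phi=\frac12\kappa V^2g^2(z^2-z'^2)$. The direction cosines $z$ and $z'$ are independent and uniform on $[-1,1]$. The averages of $V^4$, $g^3$ and $(z^2-z'^2)^2$ are $15/4$, $32/\sqrt\pi$ and $8/45$. Together with (19),

$$R(\phi)=\frac\Omega{\sqrt\pi}\Big[1+\Big(6+\frac{8\eta}3\Big)\kappa^2\Big].$$

Maximizing over $\kappa$ shows that $\Omega\Gamma_\infty/(\sqrt\pi\Delta_0^2)$ is at least $15$ for fermions and at least $171/13>13$ for bosons. By (6), the $1/e$ time is at most $1/\Gamma_\infty$, and $\sqrt8/(13\pi)<0.07$.

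(ii) By (13), $\|\mathbf w\|_0\le\ell$ on $[0,t]$, and $\int_0^tD(\mathbf w)\,dt'\le\ell^2/2$. Set $Q=\mathbf e_z\cdot(\bar{\mathbf S}\times\langle\phi\mathbf w\rangle)$, so that $Q(0)=0$ and $Q(t)\le\ell$. Using (12) and $B\le\sigma$,

$$\dot Q\ge BC^2-\sigma\ell-\sigma\ell^2-|\mathbf J|\ge B-3\sigma\ell-|\mathbf J| .$$

Since $h\le2^{3/2}$, (14) gives $|\mathbf J|\le(\sqrt{R(\phi)}+3\ell\sqrt\Omega)\sqrt{D(\mathbf w)}$. Integrating,

$$(B-3\sigma\ell)\,t\le\ell+\ell\,\big(\sqrt{R(\phi)}+3\ell\sqrt\Omega\,\big)\sqrt{t/2}.$$

This quadratic inequality for $\sqrt t$ implies (10).

(iii) Put $s=S_x+iS_y$, and consider a time $t_1$ in a window $I=[t_0,t_0+\theta]$. Use (12) with $\phi=e^{i\delta(t_1-t')}$, which cancels the precession term. As $R(\phi)\lesssim\Omega$, the bounds (14) give

$$C(t_1)^2\lesssim\big|\langle e^{i\delta(t_1-t_0)}s(t_0)\rangle\big|^2+\Omega\,\theta\int_ID(\mathbf w)\,dt',$$

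with an absolute constant. The probability density of $\delta$ is at most $1/\Delta_0$. By Plancherel's theorem, the first term therefore integrates over $t_1$ to at most $2\pi/\Delta_0$. Summing over consecutive windows and using (13),

$$\int_0^tC^2\,dt'\lesssim\frac{t/\theta+1}{\Delta_0}+\Omega\theta^2 .$$

The choice $\theta^3=t/(\Omega\Delta_0)$ gives (11). ∎

At large $|a|$, Eq. (3) describes the gas only if the trap frequencies exceed $\Omega$. The bound (10) does not need this condition. Its proof uses only (12)–(14) with $\phi$ constant on orbits. These relations also hold for the equation before orbit averaging, with $n/\bar n$ in place of $h$ and $\sigma$ the spread of the local frequency shift.

To compare with earlier work, note that the proof of Theorem 1 also applies to the infinite-range model of [1]. There it gives (1) with $\sigma^2=3\Delta_0^2$, $\alpha=\omega_{ex}$ and $\beta=\gamma_c$. For $\gamma_c\ll\omega_{ex}$, the collapse time of that model is

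$$\frac{\omega_{ex}^2}{6\gamma_c\Delta_0^2}=\frac{\sqrt\pi\,\Omega}{32\,\Delta_0^2}.$$

By (8), this overestimates $T_*$ by a factor of at least $15\pi/16>2.9$. The model misses the weak exchange field $\omega_{ex}h$ felt by hot atoms, which must tilt far out of the equatorial plane to stay locked, as the term $\delta/h$ in $u$ shows. The correction has the same direction as the empirical rescaling of $\omega_{ex}$ in [1,3,4].

The shape of the decay also matters. Under (7), an exponential extrapolation of the initial slope, the method used in [1], gives $2T_*$. The actual $1/e$ time is $(1-e^{-2})T_*\approx0.86\,T_*$, which is 2.3 times shorter.

Kleine Büning *et al.* [3] followed the decay to its end. They found a $1/e$ time of 21 s and complete loss of contrast at 26 s, a ratio of 0.81. Their parameters correspond to $\omega_{ex}/\Delta_0\approx21$ and $\gamma_c\approx0.47\ \mathrm s^{-1}$. For these values the unrescaled infinite-range model gives about 150 s, whereas (8) gives $T_*$ at most about 52 s.

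This comparison is only indicative. Theorems 1 and 2 take their limits in the order $\Delta_0\ll\gamma_c\ll\omega_{ex}$, while that experiment had $\Delta_0\approx1.4\,\gamma_c$ and also lost atoms. We have not proved the law (7) for $\gamma_c\lesssim\Delta_0\ll\omega_{ex}$, although Theorem 3(ii) and (iii) hold there. We have also bounded the constant $D_0(u)/\Delta_0^2$ explicitly only from below.

In conclusion, the spin Boltzmann equation fixes the decay of a weakly inhomogeneous, self-rephased ensemble without fitted rates. The contrast follows a square-root law, on a time scale $\bar n\lambda^3k_BT/(\hbar\Delta_0^2)$ that does not involve the scattering length. The optical theorem imposes a ceiling of the same order. Self-rephasing at small $a$ is therefore already within a constant factor of the best that any s-wave interaction strength can achieve in this model, whether static or modulated. Larger gains must come from higher density, lower temperature or smaller inhomogeneity.
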